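\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Finite time non-existence of weak solutions\\ for the water wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we prove that a water wave in two or three dimensions cannot be continued as a potential flow past a generic splash, or past a splat. The continuation is allowed to have a rough surface, to change its topology, to have unbounded velocity and to lose energy. In particular, there are real-analytic data for which the irrotational water wave equations have no global weak solution. For the exceptional head-on splash, we prove that every continuation has unbounded velocity.
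\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the Problem}

In this paper, we ask whether a water wave can outlive a splash, and we prove that in general it cannot do so as a potential flow.

Let $n=2$ or $3$. We write $y$ for the vertical coordinate and $\kk$ for the upward unit vector. The water occupies a region $\Omega(t)$ of the ambient space $M$, and the rest is vacuum. The velocity and the pressure are
\begin{equation}\label{ww1}
u=\nabla\phi,\qquad p=-\pa_t\phi-\tfrac12|\nabla\phi|^2-gy,\qquad\text{where }\Delta\phi=0\text{ in }\Omega(t).
\end{equation}
There is no surface tension. If $\nu$ is the outer normal and $V_\nu$ the normal speed of the surface, then
\begin{equation}\label{ww2}
p=0,\qquad V_\nu=u\cdot\nu\qquad\text{on }\pa\Omega(t).
\end{equation}
We treat two settings at once.
\begin{itemize}
\item Periodic: $M=\T^{n-1}\times\R$, $g>0$, the water is infinitely deep, and the energy is finite.
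\item Compact: $M=\R^n$, $g\ge0$, and the initial water region is bounded.
\end{itemize}
In both, the initial surface is smooth and connected.

We briefly recall what is known. Wu \cite{Wu2,Wu3} proved local well-posedness, and showed that the Rayleigh-Taylor condition $-\pa_\nu p>0$ always holds. Small localized waves on an unbounded sea exist for all time; see Germain-Masmoudi-Shatah \cite{GMS}, Wu \cite{WuG}, Ionescu-Pusateri \cite{IP} and Alazard-Delort \cite{AD}.

Large waves can turn over \cite{CCFGL}. Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano \cite{CCFGG} proved that the surface can then touch itself, at a point (a splash) or along an arc (a splat). Coutand-Shkoller \cite{CS} obtained these singularities in three dimensions. Fefferman-Ionescu-Lie \cite{FIL} showed that a second fluid prevents a splash as long as the solution stays smooth. For a different singularity, the collapse of a cavity, see Luo-Yang \cite{LY}.

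At a splash, the velocity and the curvature remain bounded. It is remarked in \cite{CCFGG} that no physically meaningful solution exists afterwards, and this is clear for solutions that remain smooth, since the water would overlap itself. But the two sheets of water could merge and go on as a potential flow with a new topology. For the Hele-Shaw problem, viscosity solutions do pass through collisions of the free boundary \cite{Kim}. To our knowledge, it has not been decided whether water waves have a comparable global theory.

Formal asymptotics suggest what to expect. In Wagner's theory of impact \cite{Wagner,HOW}, a symmetric collision does continue as a potential flow. The contact region has radius of order $\sqrt t$, and thin jets leave its edge with speed of order $t^{-1/2}$. When the sheets slide past each other, one expects instead that their reconnection creates vorticity; see Hornung-Willert-Turner \cite{HWT}, and \cite{Thor} for the vortices shed in drop impact.

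To turn the second expectation into a theorem, we must exclude every other way of absorbing the collision. The sheets might be held apart by jets, by a spray, or by a foam of fine structure. Wagner's flow shows that we may assume no bound on the velocity or on the geometry of the surface. We therefore work with weak solutions.

\subsection{Weak Solutions}

Our definition imposes the conservation laws in the sense of distributions, and the boundary conditions \eqref{ww2} in the viscosity sense. A splash may close a loop of water with non-zero circulation. To allow for this, we add to $\nabla\phi$ a smooth field $\kappa$, which is not prescribed.

\begin{defi}\label{defweak}
A \emph{weak solution} on $[t_0,t_1)$ consists of
\begin{itemize}
\item a relatively open set $\OO\subset M\times[t_0,t_1)$, with time slices $\Omega(t)$;
\item a function $\phi\in C(\OO)\cap W^{1,1}_{loc}(\OO)$ that is bounded from below;
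\item a vector field $\kappa$ and a function $\kappa_0$ in $C_c^\infty(M\times\R)$, with $\kappa(\cdot,t_0)=0$.
\end{itemize}
Its initial data are $\Omega(t_0)$ and $\phi(\cdot,t_0)$. We put $\rho=1_\OO$ and
\[
u=\nabla\phi+\kappa,\qquad p=-\pa_t\phi-\kappa_0-\tfrac12|u|^2-gy\qquad\text{in }\OO,
\]
and we extend $u$ and $p$ by zero. In the periodic setting we ask that, for some $H$, the sets $\Omega(t)$ contain $\{y\le-H\}$ and have bounded volume above that level. In the compact setting we put $H=\infty$. We require the following.
\begin{enumerate}
\item $\dv u=0$, $\curl u=0$ and $p\ge0$ in $\OO$.
\item For each $s$ and almost every $x\in\Omega(s)$, the trajectory of $u$ through $(x,s)$ stays in $\OO$ for all $t\in[t_0,t_1)$.
\item Let $\phi_*:\overline\OO\to(-\infty,\infty]$ be the lower semicontinuous envelope of $\phi$. If $\zeta$ is smooth, and the restriction of $\phi_*-\zeta$ to $\pa\OO$ has a finite local minimum at a point with $t_0<t<t_1$, then at that point
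\begin{equation}\label{visc}
\pa_t\zeta+\kappa_0+\tfrac12|\nabla\zeta+\kappa|^2+gy\ge0 .
\end{equation}
\item $u\in L^\infty_tL^2_x$, $p\in L^1_{loc}(M\times[t_0,t_1))$, and in the sense of distributions
\begin{equation}\label{mom}
\pa_tu+\dv(u\otimes u)+\nabla p=-g\rho\kk .
\end{equation}
\item The energy never exceeds its initial value:
\begin{equation}\label{energy}
\frac12\int|u(t)|^2+g\int_{t_0}^t\int_{y>-H}u\cdot\kk\le\frac12\int|u(t_0)|^2\qquad\text{for all }t.
\end{equation}
\end{enumerate}
\end{defi}

To understand Condition 3, suppose that the surface and $\phi$ are smooth. At the minimum we have $\nabla\zeta=\nabla\phi+\lambda\nu$ and $\pa_t\zeta=\pa_t\phi-\lambda V_\nu$, and every $\lambda\in\R$ occurs. The left side of \eqref{visc} is then
\[
-p+\lambda(u\cdot\nu-V_\nu)+\tfrac12\lambda^2 .
\]
So Condition 3 says that $p+\frac12(u\cdot\nu-V_\nu)^2\le0$ on the surface. Since $p\ge0$, this is exactly \eqref{ww2}. The condition is modeled on Soner's boundary condition for control problems with state constraints \cite{Soner}.

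For a smooth water wave, $-\Delta p=|\nabla u|^2$, and so $p\ge0$. Thus every smooth solution on a compact time interval is a weak solution, with $\kappa=0$ and $\kappa_0=0$.

Nothing is assumed about the regularity or the topology of $\pa\Omega(t)$. The velocity and the potential may be unbounded, the pressure may jump in time, and jets may reach infinity.

\subsection{Main Results}

\begin{defi}\label{defcontact}
A smooth solution on $[t_0,0)$ \emph{ends in a contact} if the following hold.
\begin{enumerate}
\item Its flow map, which is an embedding of $\overline{\Omega(t_0)}$ for $t<0$, extends smoothly to $t=0$. We write $\Omega^0$ and $u^0$ for the water region and the velocity at $t=0$.
\item In orthonormal coordinates $z=(z',z_n)$ centered at some point, $\Omega^0$ is, near the origin, the union of two sheets
\[
\Omega_\pm=\{\pm(z_n-m(z'))>h(z')\}.
\]
Here $m$ and $h\ge0$ are smooth, and they vanish at $0$ together with their gradients.
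\item The velocities $u_\pm$ of the two sheets satisfy
\[
u_+(0)-u_-(0)=(W,-V),\qquad W\in\R^{n-1},\quad V>0.
\]
\end{enumerate}
The contact is a \emph{splat} if $h=0$ near $0$. It is a \emph{non-degenerate splash} if the surface touches itself only at the origin and $h(z')\ge c|z'|^2$ for some $c>0$. Such a splash is \emph{oblique} if $W\neq0$, and \emph{head-on} if $W=0$.
\end{defi}

The oblique splash is the generic case: the Hessian of the gap is non-degenerate, and neither $V$ nor $W$ vanishes. Our main result is that nothing comes after it.

\begin{theorem}[No continuation]\label{main}
Let $n=2$ or $3$, and let a smooth solution on $[t_0,0)$ end in an oblique splash or in a splat. Then, for every $t_1>0$, there is no weak solution on $[t_0,t_1)$ with the same initial data.
\end{theorem}

\begin{corollary}[No global weak solutions]\label{cor}
There are real-analytic initial data for two-dimensional periodic gravity water waves, satisfying the arc-chord condition, for which no global weak solution exists.
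\end{corollary}

In view of Wagner's flow, we do not expect Theorem \ref{main} to hold for every head-on splash. In that case we prove that the splash is a blow-up of the velocity, when seen from the future.

\begin{theorem}[Head-on splash]\label{headon}
Let $n=2$ or $3$, and let a smooth solution on $[t_0,0)$ end in a head-on splash. For any weak solution on $[t_0,t_1)$, $t_1>0$, with the same initial data, the velocity is unbounded on $M\times(0,t)$ for every $t\in(0,t_1)$.
\end{theorem}

Let us describe the proof of Theorem \ref{main} for a splash. A weak solution agrees with the smooth one up to time $0$. Let $E(t)$ measure, in $L^2$, the square of the change in the velocities of the particles after that time. The sheets cannot overlap, and this forces $E\ge ct^{n/2}$. By the energy inequality, the pressure must then transmit an impulse of order $E$ across the gap.

By Bernoulli's law, a pressure impulse lowers the potential. By Condition 3, the potential on the free surface cannot drop appreciably below the smaller of the potentials of the two sheets. Hence, where it does drop, the surface has disappeared and the velocity is a gradient across the former gap.

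On the other hand, pressure exerts no tangential force. The jump $W$ persists, and it is not a gradient. We show in Section \ref{SectionPotential} that the drop of the potential is therefore \emph{sublinear} in the local energy. It follows that the impulse is $o(E)$, a contradiction. The remaining difficulty is that a spray of very small volume may carry a large pressure. We control it by following the particles.

\subsection{Further Remarks}

\begin{enumerate}
\item (Creation of vorticity) Our results concern potential flows. They do not exclude a continuation with a vortex sheet, or with small bubbles whose circulations cannot be represented by a smooth field $\kappa$. They show that changes of topology and loss of energy alone are not enough.
\item (Wagner's flow) We do not construct a continuation of a head-on splash. Whether one exists in the class of Definition \ref{defweak} is left open.
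\end{enumerate}

\section{Weak solutions up to the time of contact}

From now on we fix a smooth solution that ends in a contact, and a weak solution with the same data and with $t_1>0$. Constants $C,c>0$ may depend on both. We write $A\lesssim B$ for $A\le CB$, and $B_s(x)$ for a ball, with $B_s=B_s(0)$.

Since $\Delta\phi=-\dv\kappa$, the velocity and its spatial derivatives are continuous in $\OO$. By Condition 2, the flow of $u$ is a measure-preserving bijection between any two time slices, up to null sets. In particular $\pa_t\rho+\dv u=0$, and $u$ is weakly continuous in time with values in $L^2$. So \eqref{mom} can be integrated between any two times. Along almost every trajectory, the chain rule gives Bernoulli's law
\begin{equation}\label{bernoulli}
\frac{d\phi}{dt}=\tfrac12|u|^2-u\cdot\kappa-\kappa_0-gy-p .
\end{equation}

\subsection{The relative energy}

Let $U(x,t)$ be a smooth vector field. In the compact setting, suppose that it has compact support. In the periodic setting, suppose that it vanishes for large $y$, and that for $y\le -H$ it is the gradient of a bounded harmonic function. Then it is a legitimate test field in \eqref{mom}: at great depth it is the curl of an exponentially decaying potential, which we may cut off.

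Put $R(t)=\frac12\int\rho|u-U|^2$. We test \eqref{mom} with $U$ and the continuity equation with $\frac12|U|^2$, and combine the results with \eqref{energy}. If equality holds in \eqref{energy} at time $s$, we find for $t\ge s$ that
\begin{equation}\label{rel}
R(t)\le R(s)-\int_s^t\!\!\int\Big[\rho\,(u-U)\cdot\big(\pa_tU+u\cdot\nabla U+g\kk\big)+p\dv U\Big].
\end{equation}
Below the level $-H$, we integrate first in the horizontal variables. The horizontal mean of $(u-U)\cdot\kk$ is zero there.

The next proposition is proved by the usual relative energy method \cite{BDS,FH}. The pressure serves as a defining function of the surface, as in the distance functional of Ifrim-Pineau-Tataru-Taylor \cite{IPTT}.

\begin{proposition}\label{ws}
For $t\le0$, the water region, velocity and pressure of the weak solution agree almost everywhere with those of the smooth solution. On $\OO\cap\{t\le0\}$, the potential $\phi$ agrees with a bounded function $\phi^*$, which is smooth up to the surface and up to $t=0$ in Lagrangian coordinates.
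\end{proposition}

\begin{proof}
We work on $[t_0,-\delta]$ with $\delta>0$. Let $\rho^*$, $U$, $P$ be the density, velocity and pressure of the smooth solution. The surface is connected and has zero total flux, so $U$ extends to a divergence-free field on $M$ that is admissible in \eqref{rel}.

We have $P>0$ in the water and $-\pa_\nu P>0$ on the surface, by Hopf's lemma. (In the compact setting $P\not\equiv0$, because a rigid translation does not end in a contact.) We extend $P$ smoothly, so that it is negative in the vacuum and equals $-1$ away from the water.

Write $D_t=\pa_t+U\cdot\nabla$ and $\sigma=D_tU+\nabla P+g\kk$. Since $D_tP=0$ on the surface and $\sigma=0$ in the water, we have $|D_tP|+|\sigma|^2\lesssim|P|$ for $y>-H$. Let
\[
Q(t)=\int(\rho^*-\rho)P=\int|\rho^*-\rho|\,|P| .
\]
The two continuity equations give $Q'=\int(\rho^*-\rho)D_tP-\int\rho(u-U)\cdot\nabla P$. Adding \eqref{rel}, we obtain
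\[
(R+Q)(t)\le\int_{t_0}^t\!\!\int\Big[(\rho^*-\rho)D_tP-\rho(u-U)\cdot\big((u-U)\cdot\nabla U+\sigma\big)\Big]\le C_\delta\int_{t_0}^t(R+Q).
\]
Hence $\rho=\rho^*$ and $u=\rho^*U$ for $t<0$. By \eqref{mom}, $p-\rho^*P$ depends only on $t$. It vanishes in the vacuum, so it is zero.

Almost every particle thus follows the smooth flow, and by continuity it does so up to $t=0$. We define $\phi^*$ by integrating \eqref{bernoulli} along the smooth flow.
\end{proof}

In particular, equality holds in \eqref{energy} at $t=0$.

\subsection{A lower bound for the potential on the surface}

Fix a small $r_0$, so that the description of Definition \ref{defcontact} is valid in $B_{4r_0}$, and put $B=B_{r_0}$. Let $\phi^0=\phi^*(\cdot,0)$. Let $\phi_\pm$ be smooth extensions of $\phi^0|_{\Omega_\pm}$ to $B_{4r_0}$. Then $\nabla\phi_\pm+\kappa(\cdot,0)=u_\pm$ on $\Omega_\pm$. After reflecting $z_n$ if necessary, we may assume that
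\[
\phi_-(0)\le\phi_+(0).
\]
If the inequality is strict, we take $r_0$ so small that $\phi_-<\phi_+$ on $B$.

Choose a Lipschitz function $\psi$ on $M$ with
\[
\psi=\min(\phi_+,\phi_-)\ \text{ on }B,\qquad \psi\le\min(\phi_+,\phi_-)\ \text{ on }B_{2r_0},
\]
and equal to a constant smaller than $\inf\phi$ outside $B_{2r_0}$.

\begin{lemma}\label{surface}
There is $C_1$ such that $\phi_*>\psi-C_1t$ on $\pa\OO\cap\{0<t<t_1\}$.
\end{lemma}

\begin{proof}
Only points of $B_{2r_0}$ need attention. Let $\psi_\ep\le\psi$ be smooth functions with uniformly bounded gradients, converging uniformly to $\psi$. On $\pa\OO\cap\{t=-\delta\}$ we have $\phi_*=\phi^*\ge\psi-C\delta$, by Proposition \ref{ws}. For $0<t_2<t_1$, put
\[
\zeta=\psi_\ep-C\delta-C_1(t+\delta)-\frac{\ep}{t_2-t}.
\]
If $C_1$ is large, independently of $\ep,\delta,t_2$, then $\zeta$ violates \eqref{visc} everywhere on $\overline{B_{2r_0}}\times[-\delta,t_2)$.

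Suppose that $\phi_*-\zeta$ is negative somewhere on the part of $\pa\OO$ in this cylinder. By lower semicontinuity it attains a negative minimum there. The minimum is not at $t=-\delta$, nor on $\pa B_{2r_0}$, and this contradicts Condition 3. Now let $\ep,\delta\to0$, and increase $C_1$ to make the inequality strict.
\end{proof}

For $t>0$ we define the \emph{drop of the potential} by
\[
f(\cdot,t)=\big(\psi-C_1t-\phi(\cdot,t)\big)_+\ \text{ in }\Omega(t),\qquad f(\cdot,t)=0\ \text{ elsewhere}.
\]
This function is bounded. By Lemma \ref{surface} it vanishes in a neighborhood of $\pa\Omega(t)$. Therefore it is locally Lipschitz on all of $M$, however rough the surface may be.

\section{The energy of the disturbance}

\subsection{Estimates for the particles}

Let $X_s(a)$ be the position at time $s$ of the particle that is at $a\in\Omega^0$ at time $0$. For small $t>0$ we define
\begin{gather*}
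v(a,s)=\dot X_s(a)-u^0(a),\qquad E(t)=\sup_{0\le s\le t}\int|v(a,s)|^2\,da,\\
D(a)=\int_0^t|v(a,s)|^2ds,\qquad \delta(a)=\sup_{0\le s\le t}|X_s(a)-a|,\qquad \Pi(a)=\int_0^tp(X_s(a),s)\,ds .
\end{gather*}
We write $E=E(t)$ and $f=f(\cdot,t)$. We say that a particle \emph{visits} a set if it lies in that set at some time in $[0,t]$. We have
\begin{equation}\label{D}
\int D\le tE,\qquad \delta\le Ct+\sqrt{tD}\lesssim t+D .
\end{equation}
Consequently, if $t/w$ is small enough, then
\begin{equation}\label{fast}
\delta\ge w\ \Longrightarrow\ \delta^2\le 4tD,\qquad\text{and}\qquad|\{\delta\ge w\}|\le 4t^2E/w^2 .
\end{equation}

For particles that visit a fixed compact set, \eqref{bernoulli} and \eqref{D} give
\begin{equation}\label{bern0}
\Pi(a)=\phi^0(a)-\phi(X_t(a),t)+O(t+D(a)).
\end{equation}
Since $\psi$ is Lipschitz and $\phi^0,\psi,f$ are bounded, it follows that
\begin{equation}\label{bern}
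\Pi(a)\le\phi^0(a)-\psi(a)+f(X_t(a))+C(t+D(a))\lesssim1+D(a).
\end{equation}
We pass from particles to the pressure field by means of the inequality
\begin{equation}\label{transfer}
\int_0^t\!\!\int p\,b\,dx\,ds\le\int\Pi(a)\sup_{0\le s\le t}b(X_s(a))\,da\qquad\text{for }b(x)\ge0 .
\end{equation}
It holds because $p\ge0$ and the flow preserves measure.

Finally, for $\Xi\in C_c^\infty(M)$, the continuity equation and \eqref{mom} give
\begin{equation}\label{second}
\int\Xi\,(\rho(t)-\rho(0))=t\int_{\Omega^0}u^0\cdot\nabla\Xi+\int_0^t(t-s)\int\big[p\,\Delta\Xi+u\cdot(\nabla^2\Xi)u-g\rho\,\kk\cdot\nabla\Xi\big].
\end{equation}

\subsection{A lower bound for $E$}

\begin{lemma}\label{lower}
We have $E(t)\to0$ as $t\to0$. The contact is not a splat. If it is a non-degenerate splash, then $E(t)\ge ct^{n/2}$ for small $t$.
\end{lemma}

\begin{proof}
As $s\to0$, we have $\dot X_s\to u^0$ almost everywhere. Also $\limsup\|\dot X_s\|_{L^2}\le\|u^0\|_{L^2}$, by \eqref{energy}. So the convergence is strong, and $E(t)\to0$.

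Take $0\le\chi\in C_c^\infty(\R^n)$ with $\chi(0)>0$, and put $\chi_L=\chi(z/L)$. Since $\rho\le1$,
\[
\int\chi_L(1-\rho(0))\ge\int\chi_L(\rho(t)-\rho(0))=\int_0^t\!\!\int\nabla\chi_L(X_s)\cdot(u^0+v)\,da\,ds .
\]
For small $L$, the divergence theorem and $V>0$ give $\int_{\Omega^0}\nabla\chi_L\cdot u^0\ge cL^{n-1}$. Moreover, $\nabla\chi_L(X_s(a))-\nabla\chi_L(a)$ is $O(\delta(a)/L^2)$, and it vanishes off a set of measure $O(L^n)$. By \eqref{D},
\[
cL^{n-1}\le\frac1t\int\chi_L(1-\rho(0))+CL^{\frac n2-1}\sqrt E+C\frac tL\Big(L^{n-1}+L^{\frac n2-1}\sqrt E\Big).
\]
For a splat, the first term on the right is zero when $L$ is small. Letting $t\to0$ with $L$ fixed gives a contradiction. For a splash, that term is $O(L^{n+1}/t)$, and we choose $L=\ep\sqrt t$ with $\ep$ small and fixed.
\end{proof}

This proves Theorem \ref{main} for a splat. From now on, the contact is a non-degenerate splash.

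There is a sequence $t\to0$ along which
\begin{equation}\label{doubling}
E(t)\le2^nE(t/2).
\end{equation}
Otherwise $E(2^{-j}t)\lesssim2^{-jn}$ for some small $t$ and all $j$, contrary to Lemma \ref{lower}. Until the end of Section \ref{SectionProof}, $t$ runs through this sequence. The notations $A=o(B)$ and $A\ll B$ both mean that $A/B\to0$ along it. We put
\[
\ell=E^{1/n},\qquad\text{so that}\qquad\ell\to0,\qquad t\lesssim\ell^2,\qquad t^2\ll E .
\]

\subsection{An upper bound for $E$ in terms of the pressure}

Let $w=w(t)$ satisfy $t\ll w\ll1$. We call a smooth function $\chi:B\to[0,1]$, depending on $t$, a \emph{separator of width $w$} if $|\nabla\chi|\lesssim1/w$ and the following two conditions hold.
\begin{itemize}
\item There is a set $N\subset\Omega^0\cap B_{r_0/4}$ with $|N|=o(E)$, such that $\chi=1$ within distance $cw$ of $\Omega_+\setminus N$, and $\chi=0$ within distance $cw$ of $\Omega_-\setminus N$.
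\item Outside $B_{r_0/4}$, the same is true with a fixed distance $c$ in place of $cw$.
\end{itemize}

\begin{lemma}\label{impulse}
For every separator,
\[
E\lesssim\int_0^{t/2}\!\!\int_Bp\,|\nabla\chi|+o(E).
\]
\end{lemma}

\begin{proof}
We first extend $u^0$ across the surface to a divergence-free field on an immersed collar. To do so, extend the tangential components smoothly, and solve an ordinary differential equation for the normal component. If $r_0$ is small, this gives divergence-free extensions $u_\pm$ on $B$. After a cutoff, it also gives a smooth field $U^\infty$ on $M\setminus B_{r_0/4}$. This field agrees with the extension near the water, and vanishes far from the water.

Let $\theta\in C_c^\infty(B)$ equal $1$ on $B_{r_0/2}$, and put
\[
U=\theta\big(\chi u_++(1-\chi)u_-\big)+(1-\theta)U^\infty .
\]
Then $U$ is bounded, $U=u^0$ on $\Omega^0\setminus N$, and
\[
|\nabla U|\lesssim1+|\nabla\chi|1_B,\qquad|\dv U|\lesssim|\nabla\chi|1_B+1_K .
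\]
Here $K$ is a fixed compact set at positive distance from $\Omega^0$.

Let $N'=N\cup\{\delta\ge cw\}$. By \eqref{fast}, $|N'|=o(E)$. A particle outside $N'$ never meets $\{\nabla\chi\ne0\}$, so $|U(X_s)-u^0(a)|\lesssim\int_0^t|\dot X_\tau|\,d\tau$. Hence, for $s\le t$,
\[
\|U(X_s)-u^0\|_{L^2}^2\lesssim t^2+|N'|=o(E).
\]
It follows that the relative energy for $U$ satisfies $2R(s)=\|v(\cdot,s)\|_{L^2}^2+o(E)$, uniformly for $0\le s\le t$.

We apply \eqref{rel} from time $0$. The terms without pressure contribute at most
\[
Ct\sqrt E+\frac Cw\int_0^t\!\!\int_{N'}(1+|v|)^2\lesssim t\sqrt E+\frac twE=o(E).
\]
Particles that visit $K$ have $\delta\ge c$. So $\int_0^t\int_Kp\lesssim t^2E+tE$, by \eqref{D}, \eqref{fast}, \eqref{bern} and \eqref{transfer}. We have bounded $E(t/2)$ by the right side of the lemma, and \eqref{doubling} completes the proof.
\end{proof}

\section{Estimates for the potential near an oblique splash}\label{SectionPotential}

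In this section we assume that $W\ne0$, and we rotate $z'$ so that $W=|W|\ee_1$. Let
\[
d(z)=m(z')-h(z')-z_n
\]
be the depth below the surface of the lower sheet. Let $\mu_\tau$ be the image of the measure $|v(a,\tau)|^2da$ under $X_\tau$, and put
\[
\mu=\mu_t+\frac1t\int_0^t\mu_\tau\,d\tau,\qquad\lambda(x,s)=1+s^{-n}\mu(B_{2s}(x)).
\]
The total mass of $\mu$ is at most $2E$, and
\begin{equation}\label{local}
\int_{B_{2s}(x)}|u(t)|^2+\frac1t\int_0^t\!\!\int_{B_{2s}(x)}|u|^2\lesssim s^n\lambda(x,s).
\end{equation}

\subsection{Estimates in a ball}

The next lemma is the heart of the proof. What matters is that the exponent of $\lambda$ is less than one.

\begin{lemma}\label{ball}
There are $s_0,\ep_0>0$ with the following property. Suppose that $d(x)=0$, $|x|\le s_0$, $s\le s_0$, and
\begin{equation}\label{good}
t\,\lambda(x,s)\le\ep_0s .
\end{equation}
Then $f\lesssim s\,\lambda(x,s)^{2/3}$ on $B_s(x)$.
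\end{lemma}

\begin{proof}
Write $\lambda=\lambda(x,s)$ and $B'=B_{2s}(x)$. Put
\[
G=\Big(\inf_{B'}\psi-C_1t-\phi(\cdot,t)\Big)_+\ \text{ in }B'\cap\Omega(t),\qquad G=0\ \text{ in the rest of }B' .
\]
Then $G\le f\le G+Cs$. By Lemma \ref{surface}, $G$ is locally Lipschitz, and
\[
\nabla G=-1_{\{G>0\}}(u-\kappa),\qquad\Delta G\ge-C\qquad\text{in }B' .
\]
We claim that the set $Z=B'\cap\{G=0\}$ satisfies
\begin{equation}\label{zero}
|Z|\ge cs^n/\lambda .
\end{equation}
We choose a small constant $\ep_1$, and then $s_0$ and $\ep_0$ much smaller than $\ep_1$.

\emph{Case 1: $h(x')\ge\ep_1s$.} At time $0$, the gap contains a ball of radius $\ep_1s/2$ inside $B'$. Test the continuity equation with a cutoff function for this ball. By \eqref{local} and \eqref{good}, the volume of water at time $t$ in the concentric ball of half the radius is at most
\[
C_{\ep_1}ts^{n-1}\sqrt\lambda\le C_{\ep_1}\ep_0s^n .
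\]
So most of the smaller ball is vacuum, and $|Z|\ge cs^n$.

\emph{Case 2: $h(x')<\ep_1s$.} Take $0\le\zeta_0\in C_c^\infty(B_1)$ with $\zeta_0(0)>0$, and put
\[
\zeta=s\,\zeta_0\Big(\frac{z-x}{s}\Big),\qquad\xi=(\pa_n\zeta)\,\ee_1-(\pa_1\zeta)\,\ee_n .
\]
Then $\dv\xi=0$, $\int\xi=0$, $|\xi|\lesssim1$ and $|\nabla\xi|\lesssim1/s$. In $B'$, the surfaces of both sheets lie within $C(\ep_1+s_0)s$ of the plane $z_n=x_n$. Therefore
\begin{align*}
\int_{\Omega^0}u^0\cdot\xi&=\big(u_+(0)-u_-(0)\big)\cdot\int_{z_n>x_n}\xi+O\big((\ep_1+s_0)s^n\big)\\
&=-|W|\,s^n\int\zeta_0(z',0)\,dz'+O\big((\ep_1+s_0)s^n\big).
\end{align*}
Now test \eqref{mom} with $\xi$. The pressure drops out. By \eqref{local} and \eqref{good}, the integral $\int u\cdot\xi$ changes by at most $Cts^{n-1}\lambda\le C\ep_0s^n$ between the times $0$ and $t$. Since $W\neq0$, we get
\[
\Big|\int u(t)\cdot\xi\Big|\ge cs^n .
\]
On the other hand, $\int\nabla G\cdot\xi=0$. Hence, at time $t$,
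\[
\Big|\int u\cdot\xi\Big|=\Big|\int\kappa\cdot\xi+\int_Z(u-\kappa)\cdot\xi\Big|\lesssim s^{n+1}+|Z|^{1/2}(s^n\lambda)^{1/2}.
\]
This proves \eqref{zero}.

Let $\overline G$ be the mean of $G$ over $B'$. As $n\le3$, the Sobolev-Poincar\'e inequality and \eqref{local} give
\[
\overline G\,\big(s^{-n}|Z|\big)^{1/6}\le\Big(s^{-n}\int_{B'}|G-\overline G|^6\Big)^{1/6}\lesssim s\sqrt\lambda .
\]
By \eqref{zero}, $\overline G\lesssim s\lambda^{2/3}$. Since $G\ge0$ and $\Delta G\ge-C$, the mean value inequality gives $G\lesssim\overline G+s^2$ on $B_s(x)$.
\end{proof}

For $s\ge\ell$ we have $\lambda\le3$, so \eqref{good} holds when $t$ is small. Using balls centered at the origin, and recalling that $f$ is bounded, we obtain
\begin{equation}\label{pointwise}
f(z)\lesssim|z|+\ell\qquad\text{on }M,
\end{equation}
where $|z|$ is the distance to the origin.

\subsection{Estimates in a thin layer}

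Let $S(w,r)=\{|d|\le w,\ |z'|\le r\}$.

\begin{proposition}\label{layer}
If $t\ll w\ll\ell\le r\ll1$ and $wr^{n-1}\ll E$, then
\[
\frac1w\int_{S(w,r)}f=o(E).
\]
\end{proposition}

\begin{proof}
For each $x$ with $d(x)=0$ and $|x'|\le r$, let $s(x)$ be the smallest $s\in\{2w,4w,8w,\dots\}$ such that \eqref{good} holds at all the radii $s,2s,4s,\dots$. Then $s(x)\le2\ell$. The balls $B_{s(x)}(x)$ cover $S(w,r)$. By Vitali's lemma, there are disjoint balls $B_{s_j}(x_j)$ among them such that the balls $B_{8s_j}(x_j)$ still cover. Put $\lambda_j=\lambda(x_j,8s_j)$.

There are $O((r/w)^{n-1})$ indices with $s_j=2w$, and the corresponding balls $B_{16s_j}(x_j)$ have bounded overlap.

If $s_j>2w$, then \eqref{good} fails at the radius $s_j/2$. Since $t\ll w$, this gives $\mu(B_{s_j}(x_j))\ge cs_j^{n+1}/t$. Using also \eqref{good} at the radius $8s_j$, we find
\[
s_j^n\lesssim\frac tw\,\mu(B_{s_j}(x_j)),\qquad s_j^n\lambda_j\lesssim\mu(B_{s_j}(x_j)).
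\]
Summing over both kinds of indices,
\[
\sum s_j^n\lesssim wr^{n-1}+\frac twE=o(E),\qquad\sum s_j^n\lambda_j\lesssim E .
\]
Each ball $B_{8s_j}(x_j)$ meets $S(w,r)$ in a set of measure $O(ws_j^{n-1})$. By Lemma \ref{ball} and H\"older's inequality,
\[
\frac1w\int_{S(w,r)}f\lesssim\sum s_j^n\lambda_j^{2/3}\le\Big(\sum s_j^n\lambda_j\Big)^{2/3}\Big(\sum s_j^n\Big)^{1/3}=o(E).\qedhere
\]
\end{proof}

\section{Proof of non-existence past an oblique splash}\label{SectionProof}

We keep the assumption $W\ne0$. We construct a separator for which the integral in Lemma \ref{impulse} is $o(E)$. Then $E=o(E)$, which contradicts $E>0$ and proves Theorem \ref{main}.

Estimate \eqref{bern} is most effective for particles with $\phi^0(a)=\psi(a)$. We therefore place the separator inside the sheet that has the lower potential. There are two cases.

\subsection{The case $\phi_-(0)=\phi_+(0)$}

We take $w=\ell^{14/9}$. Since $t\lesssim\ell^2$ and $n\le3$,
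\begin{equation}\label{exp1}
t\ll w\ll\ell\ll\sqrt w,\qquad w^{(n+1)/2}\ll E,\qquad t^2\ll w^{5/2}.
\end{equation}
Fix a smooth non-decreasing function $\beta$ with $\beta(s)=\pm1$ for $\pm s\ge1$. Define
\begin{gather*}
\vartheta(z')=(\phi_+-\phi_-)(z',0),\qquad\om=w+\frac h8,\\
q=z_n-m+8w\,\beta\Big(\frac{\vartheta}{8w}\Big),\qquad\chi=\frac12+\frac12\beta\Big(\frac q\om\Big).
\end{gather*}
The functions $q$ and $\om$ are uniformly Lipschitz. The gradient of $\chi$ is supported in $\Lambda=B\cap\{|q|\le\om\}$. On $\Lambda$ we have $|\nabla\chi|\lesssim1/\om$, and $|z|\lesssim\sqrt\om$ by non-degeneracy. Let
\[
N=\big(\Omega_+\cap\{q\le2\om\}\big)\cup\big(\Omega_-\cap\{q\ge-2\om\}\big).
\]

At a point of $N\cap\Omega_+$ we have
\[
h<z_n-m\le2w+\frac h4-8w\,\beta\Big(\frac\vartheta{8w}\Big).
\]
This forces $h\le14w$, $|z_n|\lesssim w$ and $\vartheta<8w$. The same argument applies on $N\cap\Omega_-$, where it gives $\vartheta>-8w$. Thus
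\begin{equation}\label{N}
N\subset S(Cw,C\sqrt w),\qquad|N|=o(E),\qquad\phi^0-\psi\lesssim w\ \text{ on }N .
\end{equation}
If $a\in\Omega_\pm\setminus N$ and $\pm q(z)\le\om(z)$, then $|z-a|\ge c\,\om(z)$, because $\pm q-2\om$ is Lipschitz. Also $\pm q-\om\ge c$ on $\Omega_\pm\setminus B_{r_0/5}$. So $\chi$ is a separator of width $w$. We estimate its integral by \eqref{transfer}, dividing the particles into two groups.

\emph{Particles in $N$ with $\delta\le w$.} They end in $S(Cw,C\sqrt w)$. By \eqref{bern} and \eqref{N}, they satisfy $\Pi\le f(X_t)+C(w+D)$. Their contribution is at most a constant times
\[
\frac1w\int_{S(Cw,C\sqrt w)}f+|N|+\frac twE,
\]
which is $o(E)$ by Proposition \ref{layer} and \eqref{exp1}.

\emph{All other particles.} Suppose that one of them passes through $z\in\Lambda$. Then $\delta\ge c\,\om(z)$. For $a\notin N$ we have just seen this. For $a\in N$ it follows from $\om(z)\le\om(a)+C\delta$ and $\delta>w$.

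Since $\phi_+(0)=\phi_-(0)$, we have $\phi^0(a)-\psi(a)\lesssim|a|$. Both $|a|$ and $|X_t(a)|$ are $O(\sqrt{\om(z)}+\delta)$. So \eqref{bern} and \eqref{pointwise} give $\Pi\lesssim\sqrt{\om(z)}+\delta+D$. By \eqref{fast},
\[
\frac{\Pi}{\om(z)}\lesssim\frac{\delta^2}{w^{5/2}}+\frac Dw\lesssim\Big(\frac t{w^{5/2}}+\frac1w\Big)D .
\]
These particles contribute $O\big((t^2w^{-5/2}+t/w)E\big)=o(E)$. This completes the proof in the first case.

\subsection{The case $\phi_-(0)<\phi_+(0)$}

Now $\psi=\phi_-$ on $B$. A particle of the upper sheet may lose an amount of potential of order one, so the last estimate fails. We overcome this by comparing the impulse in a thin layer with the impulse in a deeper and thicker one. We take
\[
w=\ell^{15/8},\qquad r=\ell^{5/8},
\]
so that
\begin{equation}\label{exp2}
t\ll w\ll r^2,\qquad t^2\ll r^6,\qquad wr^{n-1}=r^{n+2}\ll E .
\end{equation}
Proposition \ref{layer} applies to $S(Cw,Cr)$.

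Call a particle \emph{fast} if it visits $B$ and $\delta\ge c_0r^2$, where $c_0$ is a small constant. By \eqref{fast}, \eqref{bern} and \eqref{exp2},
\begin{equation}\label{fastPi}
\frac1{r^2}\int_{\text{fast}}\Pi\lesssim\Big(\frac{t^2}{r^6}+\frac t{r^2}\Big)E=o(E).
\end{equation}
For a particle that starts in $\Omega_-\cap B_{Cr}$ and is not fast, \eqref{bern} and \eqref{pointwise} give
\begin{equation}\label{slowPi}
\Pi\le f(X_t)+C(t+D)\lesssim r+D .
\end{equation}

\subsubsection{Reduction to a thin layer in the lower sheet}

Let $\eta_0(z')$ be a cutoff at scale $r$, equal to $1$ for $|z'|\le r$ and to $0$ for $|z'|\ge2r$. Put
\[
\chi=\frac12+\frac{\eta_0}2\,\beta\Big(3-\frac dw\Big)+\frac{1-\eta_0}2\,\beta\Big(\frac{2(z_n-m)}h\Big).
\]
This is a separator of width $w$, with $N=\Omega_-\cap S(5w,3r)$. In $B$ it satisfies
\[
|\nabla\chi|\lesssim w^{-1}1_{S_1}+r^{-1}1_{S_2}+r^{-2}1_{S_3},
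\]
where
\begin{align*}
S_1&=\{2w\le d\le4w,\ |z'|\le2r\},\\
S_2&=\{r\le|z'|\le2r,\ d\le4w,\ z_n-m\le h/2\},\\
S_3&=\{|z'|\ge r,\ |z_n-m|\le h/2\}.
\end{align*}
Only fast particles visit $S_3$. A particle that visits $S_2$ and is not fast starts in $\Omega_-$. It belongs to $N\cup\{\delta\ge cw\}$, a set of measure $o(E)$. By \eqref{fastPi} and \eqref{slowPi}, the sets $S_2$ and $S_3$ contribute $o(E)$. It remains to prove that
\begin{equation}\label{goal}
\frac1w\int_0^{t/2}\!\!\int_{S_1}p=o(E).
\end{equation}

\subsubsection{Comparison with a thicker layer}

Let $0\le\gamma\in C_c^\infty((1,5))$ equal $1$ on $[2,4]$. Define $F$ by
\[
F''(d)=\frac1w\gamma\Big(\frac dw\Big)-\frac1{r^2}\gamma\Big(\frac d{r^2}\Big),\qquad F=0\ \text{ for }d\le0 .
\]
Then $0\le F'\lesssim1$, $0\le F\lesssim r^2$, and $F$ is constant for $d\ge5r^2$. Let $\eta$ be the product of a cutoff in $z'$ and a cutoff in $d$, both at scale $r$. We take $\eta=1$ on $S(r/2,2r)$ and $\supp\eta\subset S(r,3r)$. Put $\Xi=\eta F(d)$.

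Since $|\nabla_{z'}d|\lesssim r$ on the support of $\eta$,
\begin{equation}\label{LapXi}
\Delta\Xi=\eta\,|\nabla d|^2\Big[\frac1w\gamma\Big(\frac dw\Big)-\frac1{r^2}\gamma\Big(\frac d{r^2}\Big)\Big]+O(1)\,1_{\supp\Xi}.
\end{equation}
Moreover, $|\nabla^2\Xi|\lesssim1/w$ and $\int(|\nabla^2\Xi|+|\nabla\Xi|)\lesssim r^{n-1}$.

We insert $\Xi$ in \eqref{second}. As $\Xi\ge0$ is supported in $\Omega_-$, the left side is non-positive, and the first term on the right is zero. Writing $A=\{r^2\le d\le5r^2,\ |z'|\le3r\}$, we obtain
\begin{equation}\label{compare}
\frac1w\int_0^{t/2}\!\!\int_{S_1}p\lesssim\frac1{r^2}\int_0^t\!\!\int_Ap+\int_0^t\!\!\int_{\supp\Xi}p+t\Big(r^{n-1}+\frac Ew\Big).
\end{equation}
The last term is $o(E)$. Let
\[
A'=\{r^2/2\le d\le6r^2,\ |z'|\le4r\},\qquad Y=\{0\le d\le2r,\ |z'|\le5r\}.
\]
A particle that visits $A$ and is not fast starts in $\Omega_-$ and ends in $A'$. A particle that visits $\supp\Xi$ with $\delta<cw$ starts in $\Omega_-$ and ends in $Y$. The other visitors of $\supp\Xi$ have measure $o(E)$ and satisfy $\Pi\lesssim1+D$. Hence \eqref{transfer}, \eqref{fastPi} and \eqref{slowPi} bound the right side of \eqref{compare} by a constant times
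\begin{equation}\label{last}
\frac1{r^2}\int_{A'}f+\int_Yf+o(E).
\end{equation}

\subsubsection{Estimates for $f$ in the thicker layer}

In $\Omega_-\cap B$ we have
\[
\nabla f=1_{\{f>0\}}\big(u_--u+O(t)\big),\qquad\Delta f\ge-C .
\]
Consider a particle that lies in $Y$ at time $t$. If it started in $\Omega_-$, then $|u-u_-|\le|v|+C\delta$ at its final position. If not, it has $\delta\ge cw$ or it ends in $S(w,5r)$. Particles of the second kind have measure $o(E)$, and for them $|u-u_-|\le|v|+C$. Therefore $\int_Y|\nabla f|^2\lesssim E$.

Integrating along the lines $z'=\text{const}$, and using Proposition \ref{layer} and \eqref{exp2}, we get
\[
\int_Yf\lesssim\frac rw\int_{S(w,5r)}f+r\int_Y|\nabla f|\lesssim o(E)+r^{1+\frac n2}\sqrt E=o(E).
\]

Finally, construct $\widetilde\Xi$ in the same way as $\Xi$, with slightly larger cutoffs. We take $\gamma\in C_c^\infty((\frac14,7))$ equal to $1$ on $[\frac12,6]$, and $\eta=1$ on $S(r/2,4r)$ with $\supp\eta\subset S(r,5r)$. Then
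\[
\int f\,\Delta\widetilde\Xi\ge-C\int\widetilde\Xi\ge-Cr^{n+2}.
\]
By \eqref{LapXi} and Proposition \ref{layer},
\[
\frac1{r^2}\int_{A'}f\lesssim\frac1w\int_{S(7w,5r)}f+\int_Yf+r^{n+2}=o(E).
\]
So \eqref{last} is $o(E)$, and \eqref{goal} follows. This finishes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}

We use the analytic local existence theorem of \cite[Section 1.3]{CCFGG}. Reversed in time, it says the following. Take a real-analytic splash curve, in the sense of \cite[Definition 2.1]{CCFGG}, and a real-analytic potential on it whose velocity points strictly out of the water on both sides of the splash point. Then these are the final values of a solution on some interval $[t_0,0]$. The solution is analytic in space, uniformly up to $t=0$, and it satisfies the arc-chord condition for $t<0$. By the equations, it is also smooth in time.

Choose a splash curve whose contact is non-degenerate. Approximate its periodic part in $C^3$ by trigonometric polynomials with the same $2$-jets at the two parameters of contact. This gives an analytic splash curve with non-degenerate contact.

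The map $\mathcal P(x)=\tan^{1/2}\big((x_1+ix_2)/2\big)$ used in \cite{CCFGG} is conformal on the water region, and it sends the two sides of the splash point to distinct points. Take the potential $\operatorname{Re}(Q\circ\mathcal P)$, where $Q$ is a polynomial. It is periodic and has finite energy. By prescribing $Q'$ at those two points, we prescribe $u_+(0)$ and $u_-(0)$ at will. We choose them to point out of the water, with different tangential components.

The resulting solution ends in an oblique splash, and Theorem \ref{main} applies to its data at time $t_0$. \qed

\section{Proof of velocity blow-up at a head-on splash}

We now prove Theorem \ref{headon}. Let $W=0$, and suppose that $u$ is bounded for small $t>0$. Then $\delta+D\lesssim t$. For $L\to0$ and $0<\tau\le1$, define
\[
f_L(z,\tau)=\frac1Lf(Lz,L^2\tau),\qquad F_L(z,\tau)=\frac1L\int_0^{L^2\tau}p(Lz,s)\,ds .
\]

\subsection{The limit of the rescaled impulse}

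The functions $f_L$ are uniformly Lipschitz in $z$. They vanish at the middle of the rescaled gap for $|z'|\ge C$, because no particle has time to get there. So they are locally uniformly bounded.

For $a\in\Omega_-$ with $|a|=O(L)$, we have $\phi^0(a)=\psi(a)+O(L^2)$. This is clear if $\phi_-(0)<\phi_+(0)$. If $\phi_-(0)=\phi_+(0)$, it follows from
\begin{equation}\label{taylor}
\phi_+-\phi_-=-Vz_n+O(|z|^2),
\end{equation}
and then it holds for $a\in\Omega_+$ as well. For these particles, \eqref{bern0} and $\Pi\ge0$ give $\Pi=f(X_t)+O(L^2)$ at $t=L^2\tau$. The displacements are $O(L^2)$. Consequently, for each $\tau$,
\begin{equation}\label{same}
F_L-f_L\to0\quad\text{as distributions on }\{z_n<0\},
\end{equation}
and also on $\{z_n>0\}$ when $\phi_-(0)=\phi_+(0)$.

By \eqref{mom}, $\nabla F_L$ is the sum of a uniformly bounded field and of the divergence of a matrix field of size $O(L)$. Also $F_L\ge0$, and $F_L$ increases with $\tau$. Together with \eqref{same}, this shows that the $F_L$ have locally bounded mass. By Helly's theorem, a subsequence converges as measures for every $\tau$. The limit $F(\cdot,\tau)$ is a non-negative Lipschitz function, uniformly in $\tau$.

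Put $P=\int_0^1F(\cdot,\tau)\,d\tau$, and let $h_2$ be the quadratic part of $h$. Apply \eqref{second} with $t=L^2$ and $\Xi=\Xi_0(z/L)\ge0$. Its left side is at most $\int\Xi(1-\rho(0))$. Dividing by $L^{n+1}$ and passing to the limit, we find
\[
-\Delta P\ge\big(V-2h_2(z')\big)\,\mathcal H^{n-1}|_{\{z_n=0\}} .
\]
Thus $P$ is superharmonic off the plane $z_n=0$. Near the origin it is superharmonic, non-negative and not identically zero. It follows that $P(0)>0$, and therefore
\begin{equation}\label{positive}
F(0,\tau)>0\quad\text{for all $\tau$ close to }1 .
\end{equation}

\subsection{The contradiction}

Suppose first that $\phi_-(0)<\phi_+(0)$. By \eqref{bern0}, a particle of $\Omega_+$ near the origin with $f(X_t)>0$ has $\Pi\ge c$. Since the $F_L$ have locally bounded mass, such particles fill a fraction $O(L)$ of any compact subset of the rescaled half-space $\{z_n>0\}$. So $f_L\to0$ on $\{z_n\ge0\}$. By \eqref{same} and the Lipschitz bound, $F=0$ on the plane $z_n=0$. This contradicts \eqref{positive}.

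Suppose next that $\phi_-(0)=\phi_+(0)$. Then $f_L\to F$ locally uniformly on $\R^n$. By \eqref{taylor}, the functions $L^{-1}(\psi(Lz)-\psi(0))$ converge to a linear function minus $\frac V2|z_n|$. Where $F>0$ there is only water for small $L$, and $\Delta\phi$ is bounded there. Hence
\[
F+\frac V2|z_n|\quad\text{is harmonic on }\{F>0\}.
\]
In particular, each $F(\cdot,\tau)$ is subharmonic off the plane. Their integral $P$ is superharmonic there. So, for almost every $\tau$, $F(\cdot,\tau)$ is harmonic off the plane.

Fix such a $\tau$ for which \eqref{positive} holds, and let $\widetilde F$ be the even part of $F(\cdot,\tau)$ in $z_n$. On the plane, $\widetilde F$ is positive at $0$ and vanishes for large $|z'|$. Let $\mathcal D$ be the largest open ball of the plane, centered at $0$, on which it is positive. Then $\widetilde F(z^*)=0$ at some $z^*\in\pa\mathcal D$. The function $\widetilde F+\frac V2|z_n|$ is harmonic on $\{z_n\neq0\}\cup\mathcal D$.

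A non-negative harmonic function in a half-space dominates the Poisson integral of its boundary values. Since $\widetilde F(z^*+s\ee_n)\lesssim s$, we conclude that
\[
\int\frac{\widetilde F(z',0)}{|(z',0)-z^*|^n}\,dz'<\infty .
\]
Let $F_0$ be a locally uniform limit of the Lipschitz functions $\ep^{-1}\widetilde F(z^*+\ep z)$ as $\ep\to0$. By the last inequality, $F_0$ vanishes on the plane. It is even, non-negative, and harmonic off the plane. Hence $F_0=k|z_n|$ with $k\ge0$.

But $F_0+\frac V2|z_n|$ is harmonic across the half of the plane obtained by blowing up $\mathcal D$ at $z^*$. This forces $k=-V/2<0$, a contradiction. Theorem \ref{headon} is proved. \qed

\end{document}
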